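# Capacity-Achieving Inputs for Gaussian Networks in the Absence of Codebook Information

Claude

*Autonomous unpublished manuscript*

**Abstract**

This work studies Gaussian networks whose relays are oblivious, i.e., do not know the codebook, and reach the destination over finite-capacity links. A single-letter expression for the capacity is known, but the input distribution that attains it is not, and has been conjectured to be discrete. For a single relay without a direct link, the conjecture is proved at every power and every link capacity: every optimal input is an infinite constellation with no accumulation point. More generally, a dichotomy is established for any number of parallel relays, and for one relay with a direct link. In each time-sharing slot, an optimal input is either discrete or exactly Gaussian. It can be Gaussian only if the destination, after compression, is at least as well informed as every single relay. This yields discreteness for any number of relays below an explicit total link capacity. The results extend to the sum capacity with several sources.

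## I. INTRODUCTION

Decode-and-forward relaying [1] requires the relay to know the codebook. Relays that serve many changing users, such as the radio units of a cloud radio access network, often do not. Reference [2] modeled such *oblivious* relays by a random codebook that is revealed to the destination only. Reference [3] added time sharing and found the capacity of the primitive relay channel with an oblivious relay. Tian and Yener [4] showed that generalized compress-and-forward is optimal for several multiuser networks with one oblivious relay. Reference [5] did the same for any number of relays with conditionally independent observations.

These results identify the coding strategy. For Gaussian channels they leave open what the source should send. The best rate with Gaussian codebooks is known [2], [5], [6], but binary signaling does better in examples [2], [6]. This is why the capacity results of [4] were not evaluated for Gaussian channels (see Remark 5 there). The optimal input is listed as an open problem in [7], and again in the survey by Zaidi, Estella Aguerri and Shamai [8], where it is conjectured to be discrete. To our knowledge, no structural result was available even for one relay.

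In this paper, we prove the conjecture for one relay without a direct link, which is the Gaussian information bottleneck channel. We also prove it for any number of relays when the links are the bottleneck. Both results follow from a dichotomy: an optimal input that is not discrete must be exactly Gaussian, and so must all the quantizers.

The classical discreteness argument of Smith [9] concerns a fixed channel and an amplitude constraint. The results of [10], [11] on quantized outputs use a finite output alphabet. Here the quantizers are optimized along with the input and have arbitrary alphabets. Moreover, the jointly Gaussian solution satisfies the first-order optimality conditions, so these conditions cannot give discreteness. We use instead a second-order condition that couples the input with a quantizer, and continue it analytically in the input.

Several ingredients have precedents. Second-order perturbations of Gaussian solutions were used for other networks in [12], [13], whereas ours are taken around an unknown optimizer. We use the factorization idea of Douglas [14], the zero-free argument behind Cramér's decomposition theorem [15], and flash signaling as in [11]. A similar dichotomy for reproduction alphabets in rate-distortion theory is due to Rose [16].

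Section II describes the model. Section III proves the dichotomy. Section IV derives the discreteness results and treats several sources. Section V concludes.

## II. SYSTEM MODEL

### A. Channel

A source with a real input $X$ and average power $P>0$ is helped by relays $k\in\mathcal K=\{1,\dots,K\}$. The observations are

$$Y_j=\sqrt{s_j}\,X+Z_j,\qquad j=0,1,\dots,K, \tag{1}$$

where the $Z_j$ are independent standard Gaussian variables. The destination observes $Y_0$, and $s_0=0$ means that there is no direct link. Relay $k$ observes $Y_k$, with $s_k>0$, and has a link of capacity $C_k\in(0,\infty)$ to the destination.

We write $s_\Sigma=\sum_{j=0}^K s_j$ and $C_\Sigma=\sum_kC_k$. The smallest and largest of $s_1,\dots,s_K$ are $s_{\min}$ and $s_{\max}$. Logarithms are natural.

### B. Encoders and Capacity

The codebook is drawn symbol by symbol, given a time-sharing sequence known to all nodes. The relays do not know the codebook.

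A *scheme* consists of a finite-valued $Q$, an input law $p(x|q)$ with $\mathbb EX^2\le P$, and test channels $p(u_k|y_k,q)$ with arbitrary standard Borel output alphabets. For $T\subseteq\mathcal K$, let $V_T=(Y_0,(U_k)_{k\in T})$. The capacity is

$$C_{\rm ob}=\sup_{\text{schemes}}\ \min_{T\subseteq\mathcal K}\Big\{I(X;V_T|Q)+\sum_{k\notin T}\big[C_k-I(Y_k;U_k|X,Q)\big]\Big\}. \tag{2}$$

For finite alphabets this is [5, Theorem 1], with $Y_0$ viewed as a relay with an unlimited link. For $K=1$ it is the result of [3] and of [4, Corollary 1]. As is customary, we use the same expression, with the power constraint, for the Gaussian network. Our theorems concern the optimization problem (2).

### C. Slots

A *slot* is an input law with $\mathbb EX^2<\infty$, together with test channels for which every $r_k=I(Y_k;U_k|X)$ is finite. The slots of a scheme are obtained by conditioning on the values of $Q$ that have positive probability.

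An input is *discrete* if its support has no accumulation point in $\mathbb R$. A test channel is *Gaussian with parameter* $\sigma_k\in[0,s_k)$ if, up to passing to a sufficient statistic for $Y_k$, it adds independent Gaussian noise of variance $s_k/\sigma_k-1$. Then $U_k$ is equivalent to $\sqrt{\sigma_k}X+Z$ with $Z$ standard Gaussian, and $r_k=-\frac12\log(1-\sigma_k/s_k)$ for every input. The case $\sigma_k=0$ is a *silent* relay.

*Lemma 1:* The supremum in (2) is attained. There are a probability vector $(\alpha_T)$ and $\mu>0$, with $\lambda_k=\sum_{T\not\ni k}\alpha_T\in(0,1)$ for all $k$, such that every slot of every optimal scheme maximizes

$$F=\sum_T\alpha_TI(X;V_T)-\sum_k\lambda_kr_k-\mu\,\mathbb EX^2 \tag{3}$$

over all slots. The maximum $F^*$ satisfies

$$C_{\rm ob}=F^*+\mu P+\sum_k\lambda_kC_k. \tag{4}$$

*Proof:* See Appendix A. ■

## III. OPTIMAL INPUTS ARE DISCRETE OR GAUSSIAN

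### A. Main Result

*Theorem 1:* Suppose that $s_0=0$ or $K=1$. In every slot of every optimal scheme, one of the following holds.

(a) The input is discrete.

(b) The input is $\mathcal N(0,P')$ for some $P'>0$, all test channels are Gaussian, and their parameters satisfy

$$s_0+\sum_{k}\sigma_k\ \ge\ s_{\max}. \tag{5}$$

*Remark 1:* Condition (5) says that $I(X;V_{\mathcal K})\ge I(X;Y_k)$ for every $k$. Gaussian signaling is therefore never optimal when some relay receives more information than the destination does.

The proof has three parts. A nondiscrete input forces $Y_k$ to be conditionally Gaussian given $(X,U_k)$, with a variance that may depend on $U_k$. This leads to a differential equation for the input density, which forces the variance to be constant. Finally, a rare and distant mass point improves any Gaussian slot that violates (5).

### B. A Second-Order Condition

Fix a slot that maximizes $F$, with input law $p$. The symbols $\mathbb P$ and $\mathbb E$ refer to this slot, and $\|\cdot\|$ is the norm of $L^2(\mathbb P)$. The symbols $\mathbb P_x$ and $\mathbb E_x$ refer to the same test channels driven by the constant input $x\in\mathbb R$. Let $\gamma$ be the standard Gaussian law, $\varphi$ its density, and

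$$e_j(z,y)=\exp\big(\sqrt{s_j}\,zy-s_jz^2/2\big),\qquad z\in\mathbb C.$$

Fix a relay $k$ and drop its index from $Y,U,s,\lambda,e$. Let $W=(Y_0,(U_j)_{j\ne k})$ and $V=(U,W)$. Let $m$ be the law of $U$ under $\mathbb P_0$.

The laws of $(Y,U)$ under the various $\mathbb P_x$ are equivalent, and $r_k<\infty$. Hence $(Y,U)$ has under $\mathbb P_0$ a density $b(y,u)$ with respect to $\gamma\times m$. The likelihood of the symbol $u$ is

$$L_u(z)=\int e(z,y)\,b(y,u)\,\gamma(dy).$$

For almost every $u$, it is entire, positive on $\mathbb R$, and equal to 1 at the origin. Moreover,

$$\int L_u(z)\,m(du)=1,\qquad |L_u(x+it)|\le e^{st^2/2}L_u(x). \tag{6}$$

Make the same definitions for every relay, and put

$$L_T(z)=e_0(z,Y_0)\prod_{j\in T}L_{U_j}(z),\qquad M_T=\int L_T(x)\,p(dx).$$

With $S=\sum_{j=0}^K\sqrt{s_j}Y_j$, we have $L_T(z)=\mathbb E_0[e^{zS-s_\Sigma z^2/2}|V_T]$. Jensen's inequality gives $\log M_T\ge\mathbb E_0[S|V_T]\,\mathbb EX-s_\Sigma\mathbb EX^2/2$. Also $\mathbb E_0M_T=1$. Consequently $1/M_T$, $\log M_T$ and $\sup_{|z|\le R}|L_T(z)|$ have moments of all orders under $\mathbb P_0$.

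It follows that $\Psi_z=L_{\mathcal K}(z)/M_{\mathcal K}$ is an entire function of $z$ with values in $L^2(\mathbb P)$. It also follows that

$$H(z,u)=\sum_{T\ni k}\alpha_T\,\mathbb E_0\big[L_{T\setminus k}(z)\log M_T(u,W)\big]$$

is entire in $z$ for almost every $u$. For real $x$, it equals $\sum_{T\ni k}\alpha_T\mathbb E_x\log M_T(u,W)$.

In this notation,

$$F=\sum_{j=1}^K\mathbb E\big[\log L_{U_j}(X)-\lambda_j\log b_j(Y_j,U_j)\big]-\sum_T\alpha_T\mathbb E\log M_T+\Big(\frac{s_0}2-\mu\Big)\mathbb EX^2. \tag{7}$$

Each logarithm is integrable, because its mean is a finite relative entropy. When we perturb the slot, we keep the reference measures in (7) fixed. Define

$$\ell=\log L_U(X)-\lambda\log b(Y,U)-\sum_{T\ni k}\alpha_T\log M_T,\qquad A(x,u)=\log L_u(x)-H(x,u).$$

Given $X$, the variable $W$ is independent of $(Y,U)$. Therefore

$$\mathbb E[\ell\,|X,Y,U]=A(X,U)-\lambda\log b(Y,U). \tag{8}$$

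*Lemma 2:* We have $b>0$ almost everywhere with respect to $\gamma\times m$. For all bounded $f(X)$ and $g(Y,U)$ with $\mathbb E[g|Y]=0$,

$$\mathbb E[g\ell]=0,\qquad |\mathbb E[fg\ell]|\le3\,\|g\|\,\big\|\mathbb E[f|V]\big\|. \tag{9}$$

*Proof:* Let $\omega$ be the measure of $\{b=0\}$ under $\mathbb P_Y\times m$. Replace $b$ by $(1-\delta)b+\delta$. By convexity of $t\log t$, the term $-\lambda\mathbb E\log b$ gains at least $\lambda\omega\delta\log(1/\delta)-O(\delta)$, and each term $-\mathbb E\log M_T$ loses at most $O(\delta)$. By the tangent inequality for $t\log t$, the term $\mathbb E\log L_U(X)$ loses at most

$$\delta\int\big[D(\mathbb P_{U|x}\|m)+D(m\|\mathbb P_{U|x})\big]p(dx)\le\delta s\,\mathbb EX^2.$$

Optimality forces $\omega=0$.

Next assume $\mathbb Ef=0$. Replace $p$ by $(1+\epsilon f)p$ and $b$ by $(1+\delta g)b$. Then $L_U(X)$ is multiplied by $1+\delta\mathbb E[g|X,U]$, and $M_T$ by $1+\mathbb E[\epsilon f+\delta g+\epsilon\delta fg|V_T]$. All these perturbations are bounded, so (7) can be expanded under the integrals. Up to third-order terms, the change in $F$ is a linear term in $\epsilon$ plus

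$$\delta\,\mathbb E[g\ell]+\epsilon\delta\,\mathbb E[fg\ell]+\frac{\delta^2}2\Big(\|\mathbb E[g|X,U]\|^2-\lambda\|g\|^2\Big)-\frac12\sum_T\alpha_T\big\|\mathbb E[\epsilon f+\delta g|V_T]\big\|^2.$$

At a maximum, the linear terms vanish and the quadratic form is nonpositive. Hence, for all $\epsilon$ and $\delta$,

$$\epsilon\delta\,\mathbb E[fg\ell]\le\epsilon^2\|\mathbb E[f|V]\|^2+\tfrac32\delta^2\|g\|^2.$$

This gives (9). For general $f$, apply the result to $f-\mathbb Ef$. ■

### C. The Test Channels for a Nondiscrete Input

*Lemma 3:* If $p$ is not discrete, then for almost every $u$,

$$L_u(z)=\exp(\theta_uz-\sigma_uz^2/2), \tag{10}$$

where $\theta_u\in\mathbb R$, $0\le\sigma_u<s$, and $\theta_u=0$ whenever $\sigma_u=0$.

*Proof:* For bounded $f$, let $c_f=\mathbb E[f\ell|Y,U]-\mathbb E[f\ell|Y]$. By (9) and duality, $\|c_f\|\le3\|\mathbb E[f|V]\|$. Thus $\mathbb E[f|V]\mapsto c_f$ is a well-defined linear map. It extends to an operator $\mathcal T:L^2(\mathbb P_V)\to L^2(\mathbb P_{YU})$ of norm at most 3.

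The function $G(z)=\mathcal T\Psi_z$ is entire. Its Taylor coefficients satisfy $\sum_nR^n\|G_n\|<\infty$ for every $R$. So it has a version $G(z;y,u)$ that is entire in $z$ for almost every $(y,u)$. By Lemma 2, we may read "almost every" with respect to $\gamma\times m$.

Put $n(y)=\int e(x,y)p(dx)$. Given $(Y,U)=(y,u)$, the law of $X$ is $e(x,y)p(dx)/n(y)$. By (8), $c_f=\int f(x)\Phi_x\,p(dx)$, where

$$\Phi_x(y,u)=\frac{e(x,y)}{n(y)}\Big(A(x,u)-\lambda\log b(y,u)-\mathbb E[\ell|X=x,Y=y]\Big).$$

On the other hand, $\mathbb E[f|V]=\int f(x)\Psi_x\,p(dx)$. For compactly supported $f$, this gives $c_f=\int f(x)G(x)\,p(dx)$. Hence $\Phi_x=G(x)$ for $p$-almost every $x$, and in particular on a countable dense subset $\mathcal D$ of the support of $p$.

Subtract this identity for two symbols $u$ and $\tilde u$. For almost every $(y,u,\tilde u)$ and all $x\in\mathcal D$,

$$A(x,u)-A(x,\tilde u)=\lambda\log\frac{b(y,u)}{b(y,\tilde u)}+\frac{n(y)}{e(x,y)}\big(G(x;y,u)-G(x;y,\tilde u)\big). \tag{11}$$

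Both sides are real-analytic in $x$, and $\mathcal D$ has an accumulation point. So (11) holds on all of $\mathbb R$.

The right side of (11) is entire, and so is $H$. Therefore $\log L_u-\log L_{\tilde u}$ extends to an entire function, and almost all the functions $L_u$ have the same complex zeros. A common zero would contradict the first part of (6). Thus almost every $L_u$ has no zeros.

By (6), $\sum_{j\in\mathbb Z}L_u(j)/(1+j^2)<\infty$ for almost every $u$. The function $e^{sx^2/2}L_u(x)$ is convex, so the second part of (6) gives $|L_u(z)|\le c_ue^{c|z|^2}$. Hadamard's factorization theorem now yields (10), with real coefficients.

Fatou's lemma in (6), as $x\to\pm\infty$, shows that $\sigma_u\ge0$, and that $\theta_u=0$ when $\sigma_u=0$. Finally, (10) says that the law $b(y,u)\gamma(dy)$ is Gaussian with variance $1-\sigma_u/s$. This law has a density, so $\sigma_u<s$. ■

For the rest of the proof, assume that $p$ is not discrete. Put

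$$v_u=1-\sigma_u/s\in(0,1],\qquad \xi_u(x)=\theta_u-\sigma_ux.$$

Then

$$\log b(y,u)=\frac{y^2}2-\frac{(y-\theta_u/\sqrt s)^2}{2v_u}-\frac12\log v_u,\qquad I(Y;U|X=x)=-\frac12\mathbb E_x\log v_U. \tag{12}$$

Since $\xi_U(x)=\sqrt s\,\mathbb E_x[Y-\sqrt s\,x\,|U]$, we also have

$$\mathbb E_x\xi_U(x)=0,\qquad \sup_x\mathbb E_x|\xi_U(x)|^n<\infty\quad\text{for every }n. \tag{13}$$

Suppose that $\sigma_u$ equals a constant $\sigma$ almost everywhere. Then (6) shows that $\theta_U\sim\mathcal N(0,\sigma)$ under $\mathbb P_0$, and the test channel is Gaussian with parameter $\sigma$. It remains to exclude a nonconstant $\sigma_u$.

### D. The Density of a Nondiscrete Input

Define

$$N(x,u)=(1-\lambda)\log L_u(x)-H(x,u)+\frac\lambda2\log v_u.$$

*Lemma 4:* If relay $k$ is not silent, then $p$ has a positive real-analytic density, also denoted by $p$. Let $\rho=p'/p$. There are a function $N_*$ and a set $\Gamma$ with $m(\Gamma)=1$ such that, for all $x\in\mathbb R$ and $u\in\Gamma$,

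$$N(x,u)=N_*(x)-\frac{\lambda}{2sv_u}\Big[\big(\rho(x)+\xi_u(x)\big)^2+\rho'(x)-s\Big]. \tag{14}$$

*Proof:* We first check that $|A(x,u)|\le c_u(1+x^2)$. A lower bound on $\mathbb E_x\log M_T(u,W)$ follows from $\log M_T\ge\int\log L_T(x')\,p(dx')$ and (13). An upper bound follows from $M_T(u,W)\le M_{T\setminus k}\sup_{\mathbb R}L_u$, together with

$$\mathbb E_x\log M_{T\setminus k}\le\mathbb E_x\log L_{T\setminus k}(x)\le s_\Sigma x^2/2.$$

By the first part of (9), $\mathbb E[\ell|Y,U]$ is a function of $Y$ alone. For $u,\tilde u$ in a set $\Gamma$ of full measure, put

$$h=A(\cdot,u)-A(\cdot,\tilde u),\qquad R=\log b(\cdot,u)-\log b(\cdot,\tilde u).$$

By (12), $R$ is a polynomial of degree at most two. By (8),

$$\int\big(h(x)-\lambda R(y)\big)\,\varphi(y-\sqrt s\,x)\,p(dx)=0\quad\text{for all }y.$$

Under this integral, multiplication by $y$ acts on $p$ as the operator $\mathsf D=\sqrt s\,x-s^{-1/2}\,d/dx$. Gaussian convolution is injective on tempered distributions, so

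$$h\,p=\lambda R(\mathsf D)\,p. \tag{15}$$

The relay is not silent, so $R$ is nonconstant for some pair. Then (15) is a linear differential equation of order one or two, with analytic coefficients and a constant leading coefficient. Its distributional solutions are analytic functions. A nonnegative solution that vanishes at a point has zero derivative there, and so vanishes identically. Hence $p>0$.

By (15), the function $A(\cdot,u)-\lambda\,[\log b(\mathsf D,u)\,p]/p$ does not depend on $u$. Equation (14) follows from (12) and the identities

$$(\mathsf D-\theta_u/\sqrt s)^2p=s^{-1}\big[(\rho+\theta_u-sx)^2+\rho'-s\big]p,$$

$$\frac{(\rho+\theta_u-sx)^2}{2sv_u}+\log L_u(x)=\frac{(\rho+\xi_u)^2}{2sv_u}-\rho x+\frac{sx^2}2.\qquad ■$$

For $u,\tilde u\in\Gamma$, abbreviate their parameters by $\sigma,\theta,v$ and $\tilde\sigma,\tilde\theta,\tilde v$. When $\sigma\ne\tilde\sigma$, the *slope* of the pair is

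$$x_0=\frac{\tilde\theta-\theta}{\tilde\sigma-\sigma}.$$

Note that $\theta-\sigma x_0=\tilde\theta-\tilde\sigma x_0$.

*Lemma 5:* Suppose that $\sigma_u$ is not almost everywhere constant.

(i) Every pair with $\sigma\ne\tilde\sigma$ satisfies $v\tilde v\ge\lambda$. In particular, $v_u\ge\lambda$ on $\Gamma$. There is a constant $c$, depending only on $s$ and $\lambda$, such that every such pair satisfies

$$|\rho(x)+\theta-\sigma x_0|\le c\quad\text{for }|x-x_0|\le1. \tag{16}$$

(ii) The slopes are unbounded, and remain so if a null set is removed from $\Gamma$.

*Proof:* (i) Say $\tilde\sigma>\sigma$. Put $d=x-x_0$ and $w(x)=\rho(x)+\theta-\sigma x_0-sd$. Then $\rho+\xi_u=w+svd$, $\rho+\xi_{\tilde u}=w+s\tilde vd$, and $w'=\rho'-s$. By (14),

$$N(x,\tilde u)-N(x,u)=\frac{\lambda(\tilde\sigma-\sigma)}2\Big[d^2-\frac{w^2+w'}{s^2v\tilde v}\Big]. \tag{17}$$

For some constant $\Lambda$, we have $L_{\tilde u}(x)/L_u(x)=\Lambda e^{-(\tilde\sigma-\sigma)d^2/2}$. Thus $M_T(\tilde u,W)\le\Lambda M_T(u,W)$. Since $\sum_{T\ni k}\alpha_T=1-\lambda$, the definition of $N$ gives

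$$N(x,\tilde u)-N(x,u)\ge-(1-\lambda)(\tilde\sigma-\sigma)\frac{d^2}2-\frac\lambda2\log\frac v{\tilde v}.$$

Combine this with (17), and use $\log(v/\tilde v)\le(\tilde\sigma-\sigma)/(s\tilde v)$. The result is

$$w^2+w'\le\frac{s^2v\tilde v}{\lambda}\,d^2+s. \tag{18}$$

If a smooth function satisfies $w^2+w'\le a^2$ on $[x-1,x+1]$, with $a\ge0$, then $|w(x)|\le a+1$. Indeed, if $w(x)<-a-1$, then $\zeta=-w-a$ satisfies $\zeta(x)>1$ and $\zeta'\ge\zeta^2$, so it blows up before $x+1$. The other sign follows by reflection. Applying this to (18) gives

$$|w(x)|\le s\sqrt{v\tilde v/\lambda}\,(|d|+1)+\sqrt s+1.$$

This proves (16). If $v\tilde v<\lambda$, it also gives $\rho(x)\to+\infty$ as $x\to+\infty$, which is impossible for a probability density.

(ii) Suppose that all slopes are at most $a$ in absolute value. Comparison with two fixed symbols having different values of $\sigma$ shows that $\theta_u$ is bounded. Let $\Gamma^+=\{u\in\Gamma:\sigma_u>0\}$, so that $m(\Gamma^+)>0$.

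If $\inf_{\Gamma^+}\sigma_u>0$, then $\int L_u(x)\,m(du)\to1-m(\Gamma^+)$ as $x\to\infty$. This contradicts (6).

Otherwise, choose symbols whose $\sigma$ decreases strictly to zero. Their values of $\theta$ converge to some $\theta_*$, and $|\theta_u-\theta_*|\le a\sigma_u$ on $\Gamma$. Take $x$ with $|x|>2a$ and $\theta_*x\le0$. Then

$$L_u(x)\le\exp\big(\sigma_u(a|x|-x^2/2)\big)\le1,$$

and the last inequality is strict on $\Gamma^+$. This again contradicts (6). ■

The next lemma is the only step that restricts the topology.

*Lemma 6:* Under the hypothesis of Lemma 5, suppose that $s_0=0$ or $K=1$. Then

$$\frac{\mathbb P(x<X<x+1)}{\mathbb P(x-1<X<x)}\to0\quad\text{as }x\to+\infty, \tag{19}$$

and the same holds for $-X$.

*Proof:* See Appendix B. ■

### E. A Rare Mass Point

We need one perturbation that is not covered by Lemma 2. Let $X$ be $\mathcal N(0,P')$, or let it have finite support, in which case we put $P'=0$. Fix a relay $k$ and a number $0<\kappa<s_k/(1+s_kP')$. For $a\to\infty$, put

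$$\epsilon=e^{-\kappa a^2/2},\qquad \eta=\epsilon a^2/2.$$

Let $B$ be an independent Bernoulli variable with mean $\epsilon$. The new input $\tilde X$ equals $X$ if $B=0$, and $a$ if $B=1$. Relay $k$ draws a flag $\hat B$ from the posterior law of $B$ given $Y_k$, using fresh randomness. Thus $(\hat B,Y_k)$ has the same law as $(B,Y_k)$. Let $h_2$ be the binary entropy function.

*Lemma 7:* The probability $\beta=\Pr(\hat B\ne B)$ is $o(\epsilon)$. Moreover, $H(\hat B|\tilde X)=o(\eta)$, and both $h_2(\epsilon)$ and $I(B;\hat B)$ equal $(\kappa+o(1))\eta$.

*Proof:* Choose $c\in(0,1)$ with $c^2s_k/(1+s_kP')>\kappa$. The test $Y_k>c\sqrt{s_k}\,a$ has error probability $o(\epsilon)$. Sampling from the posterior errs at most twice as often as the best test, so $\beta=o(\epsilon)$ and $h_2(\beta)=o(\eta)$. The remaining claims follow from Fano's inequality, since $B$ is a function of $\tilde X$ for large $a$. ■

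### F. Proof of Theorem 1

Consider a slot whose input is not discrete.

*The test channels are Gaussian.* Suppose that $\sigma_u$ is not almost everywhere constant for some relay. Consider a pair with slope $x_0>0$, one of whose members has $|\theta|\le a$. By (16), $\rho\ge-a-c$ on $[x_0-1,x_0+1]$. The ratio in (19) at $x_0$ is therefore at least $e^{-a-c}$. By Lemma 6, $x_0$ is bounded in terms of $a$. Negative slopes are treated in the same way.

Now fix two symbols with different values of $\sigma$. Every $u\in\Gamma$ forms a pair with at least one of them, and the slopes of these pairs are bounded. Hence $\theta_u$ is bounded on $\Gamma$. The preceding paragraph then bounds all slopes, contradicting Lemma 5(ii). So every test channel is Gaussian.

*The input is Gaussian.* Put $\sigma_T=s_0+\sum_{j\in T}\sigma_j$. With the test channels fixed,

$$F=\sum_T\alpha_TI(X;\sqrt{\sigma_T}X+Z)-\mu\,\mathbb EX^2+\text{const}.$$

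If $\alpha_T\sigma_T=0$ for all $T$, the maximizer is $X=0$, which is discrete. Otherwise the maximum entropy theorem forces $X\sim\mathcal N(0,P')$, and $P'>0$. Stationarity in $P'$ gives

$$2\mu=\sum_T\alpha_T\kappa_T,\qquad \kappa_T=\frac{\sigma_T}{1+\sigma_TP'}. \tag{20}$$

*Condition (5) holds.* Suppose that $s_k>\sigma_{\mathcal K}$ for some $k$. Apply Lemma 7 with $\kappa_{\mathcal K}<\kappa<s_k/(1+s_kP')$, and replace $U_k$ by $(U_k,\hat B)$. Then $r_k$ grows by $o(\eta)$, and the other $r_j$ do not change. The new outputs $\tilde V_T$ satisfy

$$I(\tilde X;\tilde V_T)\ge I(B;\tilde V_T)+(1-\epsilon)I(X;V_T).$$

For $T\ni k$, Lemma 7 gives $I(B;\tilde V_T)\ge(\kappa-o(1))\eta$.

For $T\not\ni k$ with $\sigma_T>0$, fix $c\in(0,1)$ and consider the event $\sqrt{\sigma_T}\tilde X+Z>c\sqrt{\sigma_T}\,a$. Its probability given $B=1$ tends to one. Its overall probability is at most $\epsilon+e^{-c^2\kappa_Ta^2/2}$. By data processing,

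$$I(B;\tilde V_T)\ge\epsilon D\big(\mathbb P_{\tilde V_T|B=1}\big\|\mathbb P_{\tilde V_T}\big)\ge(c^2\kappa_T-o(1))\eta.$$

Let $c\uparrow1$. The power cost increases by at most $2\mu\eta$. By (20), $F$ increases by at least

$$\eta\Big[\sum_{T\ni k}\alpha_T(\kappa-\kappa_T)-o(1)\Big].$$

This is positive for large $a$, because $\lambda_k<1$. The contradiction proves (5). ■

*Remark 2:* Lemmas 1–5 hold for every $K$ and $s_0$. In the remaining case, $K\ge2$ with a direct link, they show that an optimal input is either discrete or has a positive analytic density on $\mathbb R$. We have not shown that this density must be Gaussian.

## IV. NETWORKS WHOSE OPTIMAL INPUTS ARE DISCRETE

### A. The Information Bottleneck Channel

*Theorem 2:* Let $K=1$ and $s_0=0$. For every $P>0$ and every $C_1\in(0,\infty)$, the input in every slot of every optimal scheme is discrete and has infinitely many mass points.

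*Proof:* Since $\sigma_1<s_1$, condition (5) fails. By Theorem 1, every slot is discrete.

Write $s,\lambda,Y,U$ for the quantities of the relay. Here

$$F=I(X;U)-\lambda I(Y;U)-\mu\,\mathbb EX^2.$$

The zero input with a silent relay shows that $F^*\ge0$. Since $C_{\rm ob}>0$, some optimal slot has a nonconstant input. For that slot,

$$0\le F^*\le(1-\lambda)I(X;Y)-\mu\,\mathbb EX^2<\big((1-\lambda)s/2-\mu\big)\mathbb EX^2.$$

We can therefore choose $\kappa<s$ with $(1-\lambda)\kappa>2\mu$.

Suppose that an optimal slot has $n<\infty$ mass points. Apply Lemma 7. Let $\tilde U=U$ if $\hat B=0$, and let $\tilde U$ be a new symbol if $\hat B=1$. Given $\hat B=0$, the relay's observation has its original law. The new value of $I(Y;U)$ is thus at most

$$h_2(\epsilon)+(1-\epsilon)I(Y;U).$$

Given $B=0$, erasing $U$ when $\hat B=1$ loses at most $\Pr(\hat B=1|B=0)\log n$. Hence

$$I(\tilde X;\tilde U)\ge I(B;\hat B)+(1-\epsilon)I(X;U)-\beta\log n.$$

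So $F$ increases by at least $\big((1-\lambda)\kappa-2\mu-o(1)\big)\eta$. This is positive for large $a$, a contradiction. ■

*Remark 3:* The existence argument of Appendix A also applies when the slot inputs are restricted to a weakly closed class. Two such classes are the Gaussian laws, including constants, and the laws with at most $n$ mass points. Hence the capacity is strictly larger than the best time-shared Gaussian rate, at every $P$ and $C_1$. It is also strictly larger than the best rate with $n$-point constellations, for every $n$.

### B. Any Number of Relays

*Theorem 3:* Suppose that $s_0=0$ or $K=1$. Let $\tau=1$ if $s_0>0$, and let $\tau\in(0,1]$ be arbitrary if $s_0=0$. If

$$C_\Sigma\le\frac\tau2\log\frac{Ps_{\min}}{eK(\tau+Ps_0)}, \tag{21}$$

then the input in every slot of every optimal scheme is discrete. In particular, time-shared Gaussian signaling is strictly suboptimal.

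*Proof:* Let $\chi=\max_j(1-\lambda_j)$, attained at $j=k$. By (4) and the term $T=\emptyset$ in (2),

$$F^*+\mu P\le\tfrac12\log(1+s_0P)+\chi C_\Sigma.$$

Consider the slot with $X\sim\mathcal N(0,P/\tau)$, a Gaussian test channel of parameter $\chi s_k$ at relay $k$, and all other relays silent. Its value $F$ satisfies $F^*\ge\tau F$, because $F^*\ge0$. Using $(1-\chi)\log(1-\chi)\ge-\chi$, we get

$$F^*+\mu P\ge\tfrac12\log(1+s_0P)+\frac{\tau\chi}2\Big[\log\Big(1+\frac{\chi s_k}{s_0+\tau/P}\Big)-1\Big].$$

These two bounds and (21) give

$$\chi s_{\min}\le(s_0+\tau/P)\big(e^{1+2C_\Sigma/\tau}-1\big)<\frac{s_{\min}}K-s_0. \tag{22}$$

Suppose that some slot is of type (b). For each relay with $\sigma_j>0$, stationarity in $\sigma_j$ gives

$$\frac{\lambda_j}{s_j-\sigma_j}=\sum_{T\ni j}\frac{\alpha_TP'}{1+\sigma_TP'}\le\frac{1-\lambda_j}{\sigma_j}.$$

Thus $\sigma_j\le\chi s_j$ for every $j$. By (22),

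$$s_0+\sum_j\sigma_j\le s_0+K\chi s_{\max}<s_{\max},$$

which contradicts (5). Strict suboptimality follows as in Remark 3, since a scheme whose slot inputs are all constant has no positive rate. ■

*Remark 4:* For $K$ identical relays with gain $s$ and no direct link, (21) with $\tau=1$ reads $C_\Sigma\le\frac12\log\frac{Ps}{eK}$. The links cease to be the tighter cut at $C_\Sigma=\frac12\log(1+KPs)$. When $Ps\ge eK$, these two values differ by at most $\frac12\log(1+eK^2)$, whatever the power. At lower powers, a small $\tau$ still gives a positive threshold.

### C. Extension to M Sources

Let $M$ sources have powers $P_1,\dots,P_M$, and let $X=\sum_iX_i$ in (1). After rescaling the powers, this covers arbitrary source gains when $K=1$ and $s_0=0$. In the capacity region of [4], [5], the inputs are independent given $Q$, and the sum-rate constraint is the minimum in (2).

*Corollary 1:* Suppose that $s_0=0$ or $K=1$. The sum capacity is $C_{\rm ob}$ with $P=\sum_iP_i$. In every slot of a scheme that attains it, either all the inputs are discrete or all are Gaussian, possibly constant. Under the hypotheses of Theorem 2 or Theorem 3, all are discrete.

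*Proof:* Center the inputs in each slot, and shift the test channels accordingly. Then $\mathbb EX^2\le P$, so the sum rate is at most $C_{\rm ob}$. This value is achieved by letting source $i$ alone use an optimal scheme for a fraction $P_i/P$ of the time.

Any scheme that attains the sum capacity therefore induces an optimal scheme for $X$. If $X$ is discrete, so is each $X_i$, because a translate of its support lies in the support of $X$. If $X$ is Gaussian, so is each $X_i$, by Cramér's theorem [15] on independent summands of a Gaussian variable. ■

*Remark 5:* In the Gaussian interference relay channel of [4], the largest rate of one user is given by (2) with $K=1$, since the other input can be absorbed into $Q$. Gaussian inputs therefore miss part of that capacity region whenever the parameters of one user satisfy (21).

## V. CONCLUSION

We have determined the form of the capacity-achieving inputs for Gaussian networks with oblivious relays, for any number of parallel relays and for one relay with a direct link. In each slot the input is discrete or exactly Gaussian. The discreteness conjecture holds for the information bottleneck channel at all parameters, and for any number of relays in the link-limited regime (21).

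We have not located the mass points or evaluated the capacity in closed form. We have given only a necessary condition for the Gaussian alternative. The dichotomy for several relays together with a direct link, and for vector inputs, also remains open.

## APPENDIX A
## PROOF OF LEMMA 1

**Closedness:** Let $\mathcal A$ be the set of vectors $(P',(\bar r_k),(i_T))$ for which some slot has $\mathbb EX^2\le P'$, $r_k\le\bar r_k$ and $0\le i_T\le I(X;V_T)$. We show that $\mathcal A$ is closed.

Take a convergent sequence in $\mathcal A$, with corresponding slots indexed by $n$. Replace each $U_k^n$ by the conditional law of $Y_k$ given $U_k^n$ under $\mathbb P_0$. This is a sufficient statistic, so no mutual information changes. Now $U_k^n$ is a random probability measure with mean $\gamma$, and the laws of such random measures are tight.

Pass to a subsequence and apply Skorokhod's theorem. We may assume that $p^n\to p$ weakly, and that $U^n_k\to U_k$ almost surely, independently over $k$. Each $U_k$ has mean $\gamma$, and so defines a test channel.

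If $x_n\to x$, the law of $(Y_k,U_k^n)$ under $\mathbb P_{x_n}$ converges weakly to that of $(Y_k,U_k)$ under $\mathbb P_x$. This holds because the variables $e_k(x_n,Y_k)$ are uniformly integrable under $\mathbb P_0$. Lower semicontinuity of mutual information and Fatou's lemma give $r_k\le\liminf r_k^n$. The power is lower semicontinuous as well.

For $I(X;V_T)$, divide $[-a,a]$ into intervals of length at most $1/a$, and add the complement as one more cell. Choose $a$ and the intervals so that no endpoint is an atom of $p$. Let $J^n$ be the cell of $X^n$, and let $\bar P$ bound the powers. Then

$$I(X^n;V_T^n|J^n)\le\frac{s_\Sigma}{2a^2}+\sup_{0<\epsilon\le\bar P/a^2}\frac\epsilon2\log\Big(1+\frac{s_\Sigma\bar P}\epsilon\Big),$$

which tends to zero as $a\to\infty$, uniformly in $n$.

Put $l_j^n=\int_{\text{cell }j}L_T^n(x)\,p^n(dx)$, and define $l_j$ and $J$ likewise for the limit. Weak convergence gives $\liminf l_j^n\ge l_j$ almost surely. Also $\mathbb E_0l_j^n=p^n(\text{cell }j)\to\mathbb E_0l_j$. Hence $l_j^n\to l_j$ in $L^1(\mathbb P_0)$. Now

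$$H(J^n|V_T^n)=\mathbb E_0\sum_jl_j^n\log\frac{\sum_il_i^n}{l_j^n}.$$

The integrand is continuous, and is bounded by a constant times $\sum_jl_j^n$. So $I(J^n;V_T^n)\to I(J;V_T)$. Letting $a\to\infty$ gives $\limsup I(X^n;V_T^n)\le I(X;V_T)$. Thus $\mathcal A$ is closed.

**Existence:** Gaussian test channels with small parameters show that $C_{\rm ob}>0$. A maximizing sequence of schemes gives a sequence of probability measures on $\mathcal A$. The means of $P'$ are bounded, and so are those of $\bar r_k$, by the term $T=\emptyset$ in (2). Since $i_T\le\frac12\log(1+s_\Sigma P')$, the measures are tight and the $i_T$ are uniformly integrable.

A weak limit is carried by $\mathcal A$, meets the power constraint, and has value at least $C_{\rm ob}$. Its mean lies in the convex hull of $\mathcal A$. By Carathéodory's theorem, a finite $Q$ realizes it.

**Multipliers:** Problem (2) maximizes a rate $R$ over the convex hull of $\mathcal A$ under linear constraints. These constraints hold strictly for $X=0$, silent relays and $R<0$. Lagrange duality gives a probability vector $(\alpha_T)$ and $\mu\ge0$ satisfying (4). By complementary slackness, every slot of an optimal scheme maximizes $F$, and every $T$ with $\alpha_T>0$ attains the minimum in (2).

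Suppose that $\lambda_k=1$. Then every maximizing slot has $r_k=0$, so relay $k$ is silent. For $T$ with $\alpha_T>0$, the term of $T\cup\{k\}$ in (2) is smaller than that of $T$ by $C_k$. This is a contradiction, so $\lambda_k<1$. It follows that $\mu>0$, since otherwise Gaussian slots of growing power would make $F$ unbounded.

Suppose that $\lambda_k=0$. Take an optimal slot with a nonconstant input, and a set $T$ with $\alpha_T>0$, which must contain $k$. Append $Y_k+Z'$ to $U_k$, where $Z'$ is fresh standard Gaussian noise. This keeps $r_k$ finite and cannot increase $F$. Hence $I(X;Y_k+Z'|V_T)=0$.

However, all likelihoods are positive, so $X$ is nonconstant given $V_T$. Given also $X=x$, the law of $Y_k$ is proportional to $e_k(x,y)b_k(y,U_k)\gamma(dy)$. Its mean increases strictly with $x$. This is a contradiction, so $\lambda_k>0$. ■

## APPENDIX B
## PROOF OF LEMMA 6

**No direct link:** Let $s_0=0$. For every relay $j$, the variance $v_j=v_{U_j}$ is bounded away from zero: either it is constant, or Lemma 5(i) applies. Write $\xi_j=\xi_{U_j}(x)$, and let $N_j$ be the function $N$ of relay $j$. Define

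$$\Xi(x)=\sum_T\alpha_T\log\frac{L_T(x)}{M_T}+\sum_j\frac{\lambda_j}2\log v_j,\qquad \psi(x)=\mathbb E_x\Xi(x)=\mathbb E_0[L_{\mathcal K}(x)\Xi(x)].$$

The moment bounds of Section III-B and (13) allow differentiation under the expectation.

By (12), the derivative of $F$ along $(1+\epsilon f)p$ is $\mathbb E[f(X)(\psi(X)-\mu X^2)]$. It vanishes for every bounded $f$ with zero mean. Since $p$ has a positive density, $\psi(x)-\mu x^2$ is constant.

Differentiate this identity. We have $L_{\mathcal K}'=L_{\mathcal K}\sum_j\xi_j$, and $\mathbb E_x\Xi'(x)=0$ by (13). Under $\mathbb P_x$ the $U_j$ are independent, so $\mathbb E_x[\Xi(x)|U_j]$ equals $N_j(x,U_j)$ plus a function of $x$. By (13) and (14),

$$2\mu x=\sum_j\mathbb E_x[\xi_jN_j(x,U_j)]=-\sum_j\frac{\lambda_j}{2s_j}\,\mathbb E_x\Big[\frac{\xi_j}{v_j}\big((\rho+\xi_j)^2+\rho'-s_j\big)\Big].$$

Silent relays contribute zero to both sums. Since $\rho^2+\rho'=p''/p$, this equation has the form

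$$2\mu x\,p=c_0\,p+c_1\,p'+c_2\,p'', \tag{23}$$

where each $c_i(x)$ is a linear combination of the moments $\mathbb E_x[\xi_j^n/v_j]$ with $n\le3$.

For every bounded function $g(U_j)$,

$$\frac d{dx}\mathbb E_x[g\,\xi_j^n]=\mathbb E_x\big[g\,(\xi_j^{n+1}-n\sigma_{U_j}\xi_j^{n-1})\big].$$

By (13), the $c_i$ and their first two derivatives are therefore bounded.

Fix $t>1$. Multiply (23) by a smooth step of fixed shape that rises from 0 to 1 on $[t-1,t]$, and by a smooth cutoff far to the right. Integrate by parts, and move the cutoff to infinity. This gives

$$2\mu t\,\mathbb P(X>t)\le c\,\mathbb P(X>t-1),$$

with $c$ independent of $t$. This implies (19). The left tail is treated in the same way.

**One relay with a direct link:** Let $K=1$ and $s_0>0$. By Lemma 5(i), $\sigma_u\le(1-\lambda)s$. Hence

$$\|G(it)\|\le3\|\Psi_{it}\|\le3\|\Psi_0\|\,e^{(s_0+s-\lambda s)t^2/2}.$$

Fix $0<\delta<\min(\lambda s,s_0)$. By Fubini's theorem, $|G(it;y,u)|\,e^{-(s_0+s-\delta)t^2/2}$ is integrable in $t$ for almost every $(y,u)$.

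By Lemma 3, both sides of (11) are entire. Evaluate (11) at $x=it$, and use $|e(it,y)|=e^{st^2/2}$. After removing a null set from $\Gamma$, we obtain, for all $u,\tilde u\in\Gamma$,

$$\int|H(it,u)-H(it,\tilde u)|\,e^{-(s_0-\delta)t^2/2}\,dt<\infty. \tag{24}$$

Write $M(u,y_0)$ for $M_{\{1\}}$, and put $\Delta=\log M(u,\cdot)-\log M(\tilde u,\cdot)$. Then

$$H(it,u)-H(it,\tilde u)=(1-\lambda)\,e^{s_0t^2/2}\int e^{i\sqrt{s_0}\,ty}\Delta(y)\varphi(y)\,dy.$$

By (24), the last integral is integrable in $t$ against $e^{\delta t^2/2}$. Fourier inversion shows that $\Delta$ extends to an entire function.

The function $M(u,y)=\int e_0(x,y)L_u(x)\,p(dx)$ is entire in $y$, and is bounded in modulus by $e^{|y|^2/2}\sup_{\mathbb R}L_u$. Since $M(u,\cdot)=e^\Delta M(\tilde u,\cdot)$, Hadamard's theorem shows that $\Delta$ is a polynomial of degree at most two. The same is then true of $N(\cdot,\tilde u)-N(\cdot,u)$.

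By (17), $w^2+w'$ is a polynomial of degree at most two for every pair with $\sigma\ne\tilde\sigma$. Here

$$w(x)=\rho(x)-sx+\theta^\circ,\qquad \theta^\circ=\theta+(s-\sigma)x_0.$$

If all pairs had the same $\theta^\circ$, all the points $(\sigma_u,\theta_u)$ would lie on one line through $(s,\theta^\circ)$. There would then be only one slope, contrary to Lemma 5(ii).

So two pairs have different values of $\theta^\circ$. Subtracting their expressions for $w^2+w'$ shows that $\rho$ is a polynomial of degree at most two. Since $p$ is integrable, $\rho$ is affine with negative slope. Thus $p$ is Gaussian, and (19) holds. ■
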